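\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{On the Failure of the Heteroclinics Conjecture for 2D and 3D Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan and Li conjectured that the Euler equations on a torus have a heteroclinic orbit from a shear fixed point to its negative. We disprove the conjecture, for all periods of the torus, in both settings where it was posed: (a) in 2D, among all solutions of finite enstrophy, even if the vorticity need only converge in measure at one end and in distributions at the other; (b) in 3D, among solutions with $C^2$ velocity, even if the vorticity need only converge uniformly along two sequences of times. No symmetry and no rate of convergence is assumed. For the line model of Lan and Li the conjecture is true.
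\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chaos in a perturbed Hamiltonian system is often found near a broken separatrix. To apply this idea to fluids at high Reynolds number, one first needs a connecting orbit of the Euler equations. Lan and Li \cite{LL06} proposed one. Their \emph{heteroclinics conjecture} says that the 2D vorticity $\Gamma\cos x_1$ is joined to its negative by an Euler orbit, and that the same holds for the 3D vorticity $2(\sin x_3,\cos x_3,0)$. They built Melnikov integrals on these orbits and found approximate connections in Galerkin truncations. They also proved a conditional theorem: the 2D conjecture holds if an unstable manifold exists and meets a certain subspace $\Sigma$. Li \cite{Li08} later stated the 2D conjecture in $H^\ell$, $\ell\ge3$, for every fixed point with an unstable eigenvalue.

Lin and Zeng \cite{LZ13} have since constructed unstable manifolds for linearly unstable shear flows. To our knowledge the global question has remained open. Each of the two fixed points is a translate of its negative, so energy, helicity and the Casimirs of \cite{IKM15} cannot tell the two ends apart. In 3D, finer invariants have been used to keep Euler orbits out of given regions of phase space. Khesin, Kuksin and Peralta-Salas \cite{KKP14,KKP19} use KAM tori, in the $C^k$ topology of velocities with $k>4$. Cardona and Torres de Lizaur \cite{CT23} use contact topology and reach the $C^1$ topology. These invariants are also unchanged by translations.

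Our findings are as follows.
\begin{enumerate}
\item \emph{2D Euler equation:} The conjecture is false (Theorem \ref{T2}). A solution of finite enstrophy that leaves $\Gamma\cos x_1$ in measure must leave it exponentially fast in $L^\infty$. It cannot converge, even weakly, to another translate. Its $L^\infty$ distance from $\Sigma$ equals $|\Gamma|$ at all times, so the hypothesis of the conditional theorem never holds.
\item \emph{3D Euler equations:} The conjecture is false (Theorem \ref{T3}). A solution whose vorticity comes arbitrarily close to the shear in $L^\infty$ always keeps an explicit distance from its negative.
\item \emph{Line model:} The conjecture is true (Proposition \ref{TL}), in agreement with the numerics of \cite{LL06}.
\end{enumerate}

The obstruction is the classical flux of a volume preserving isotopy, cf.\ \cite{Cal70}: a velocity of mean zero cannot change the mean height of a material surface. This quickly excludes uniformly convergent connections in 2D. Most of the work lies in the two cases where it does not apply directly.

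In 2D, flux is not continuous for $L^2$ convergence of the vorticity, since a thin filament can carry any amount of it. We use the equation of motion to show that $L^2$ convergence is automatically exponential and uniform. The model for this step is the study of threshold solutions of dispersive equations by Duyckaerts and Merle \cite{DM09}. The instability of the shear goes back to Meshalkin and Sinai \cite{MS61}, and our linear analysis is a hands-on case of the index theory of Lin and Zeng \cite{LZ22a,LZ22b}.

In 3D there is no transported scalar to mark a surface, and KAM theory gives no invariant tori under uniform convergence. We build a barrier out of closed vortex lines instead. The tools are the discrete action and the Lusternik--Schnirelmann argument of Conley--Zehnder, Chaperon and Viterbo \cite{CZ83,Cha84,Vit92}.

As in \cite{LL06}, all velocities have mean zero. By rescaling time and translating, we give both shears amplitude one.

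\section{A Flux Invariant of the Lagrange Flow}

Let $d=2$ or $3$. We unwrap one coordinate $z$ of $\T^d$ and obtain the cylinder $Z=\T^{d-1}\times\R$. In 2D we take $z=x_1$, and in 3D $z=x_3$. Let $u$ be a continuous, divergence free velocity of mean zero on $\T^d$, log-Lipschitz in $x$ locally uniformly in $t$. Its flow from time $s$ to time $t$ lifts to a volume preserving homeomorphism $\Phi_{s,t}$ of $Z$, which changes $z$ by a bounded amount.

If $D$ is measurable and $\{z<-R\}\subset D\subset\{z<R\}$ for some $R$, its \emph{level} is
\[
h(D)=\frac1{|\T^{d-1}|}\int_Z(1_D-1_{\{z<0\}})\,dx .
\]
Thus $h(\{z<c\})=c$.

\begin{lemma}\label{level}
$h(\Phi_{s,t}D)=h(D)$.
\end{lemma}

\begin{proof}
By incompressibility, the integral of the component $u_z$ over $\{z=c\}$ does not depend on $c$. It vanishes because $u$ has mean zero. Let $\chi(z)$ be smooth, equal to $1$ for $z\le-1$ and to $0$ for $z\ge1$. Since the flow preserves volume,
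\[
\int_Z(\chi\circ\Phi_{s,t}-\chi)\,dx=\int_s^t\!\int_Z\chi'(z)u_z\,dx\,d\tau=0 .
\]
Hence $\int(1_{\Phi_{s,t}D}-\chi)=\int(1_D-\chi\circ\Phi_{s,t})=\int(1_D-\chi)$.
\end{proof}

We call a compact set $F\subset Z$ a \emph{barrier} if the two ends of $Z$ lie in different components of $Z\setminus F$.

\begin{lemma}\label{meet}
Let $\Theta$ be a homeomorphism of $Z$ that changes $z$ by a bounded amount and preserves $h$. If a barrier $F$ lies in the slab $\{|z-c|\le r\}$, $r\ge0$, then $\Theta F$ meets this slab.
\end{lemma}

\begin{proof}
Let $D_-$ and $D_+$ be the components of $Z\setminus F$ containing the lower and the upper end. Then $h(D_-)\ge c-r$ and $h(Z\setminus D_+)\le c+r$. If $\Theta F$ misses the slab, it misses $\{|z-c|\le r'\}$ for some $r'>r$. This set is connected, so it is disjoint from $\Theta D_-$ or from $\Theta D_+$. In the first case $\Theta D_-\subset\{z<c-r'\}$, and $h(D_-)\le c-r'$. In the second case $\Theta D_+\subset\{z>c+r'\}$, and $h(Z\setminus D_+)\ge c+r'$. Both are impossible.
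\end{proof}

\section{Dynamics near the Shear Fixed Point of 2D Euler Equation}

Fix $\al>0$. On the torus with periods $2\pi$ and $2\pi/\al$, the equation is
\begin{equation}\label{E2}
\pa_t\Om+\{\Psi,\Om\}=0,\qquad \Psi=\Delta^{-1}\Om,\qquad u=(-\pa_2\Psi,\pa_1\Psi),
\end{equation}
where $\{f,g\}=\pa_1f\,\pa_2g-\pa_2f\,\pa_1g$ and $\Om$ has mean zero. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of real mean zero $L^2$ functions.

A \emph{solution of finite enstrophy} is a weak solution with $\Om\in L^\infty_{loc}(\R;L^2)$. We use two standard facts.
\begin{itemize}
\item Such a solution has $u\in L^\infty_{loc}(\R;H^1)$, so it is renormalized \cite{DL89}. In particular $\Om\in C(\R;L^2)$, and the distribution function of $\Om(t)$ does not depend on $t$.
\item If $\Om$ is bounded, then $u$ is log-Lipschitz, the energy is conserved, and $\Om(t)\circ\Phi_{s,t}=\Om(s)$ almost everywhere \cite{Yud63}.
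\end{itemize}

Put
\[
K_\theta=\cos(x_1-\theta),\qquad \K=\{K_\theta:\theta\in\R\},\qquad J=1+\Delta^{-1}.
\]
The constant of motion used in the Melnikov integral of \cite{LL06} is
\[
G(\Om)=\int\Om^2\,dx-\int|u|^2\,dx=\langle J\Om,\Om\rangle .
\]
The operator $J$ multiplies $e^{i(k_1x_1+\al k_2x_2)}$ by $1-(k_1^2+\al^2k_2^2)^{-1}$. Its kernel $N$ is spanned by $\cos x_1,\sin x_1$, together with $\cos x_2,\sin x_2$ when $1/\al$ is an integer. On $N^\perp$ it has a bounded inverse. Its negative subspace is spanned by $\cos\al mx_2$ and $\sin\al mx_2$ with $0<\al m<1$. Let $n$ be the dimension of this subspace.

\subsection{The Linear Equation}

Let $S=\{K_0,\cdot\}=-\sin x_1\,\pa_2$. The linear Euler operator at $K_0$ is $L=SJ$.

\begin{lemma}\label{lin}
There are $\la_j>0$ and smooth $f_j,g_j\in N^\perp$, $1\le j\le n$, such that
\[
Lf_j=\la_jg_j,\qquad Lg_j=\la_jf_j,\qquad \langle Jg_i,g_j\rangle=-\delta_{ij}.
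\]
Moreover there is a constant $C$ such that
\begin{equation}\label{coer}
\|w\|^2\le C\Big(G(w)+2\sum_j\langle w,Jg_j\rangle^2\Big),\qquad w\in N^\perp .
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $m$ with $0<\al m<1$. Split the functions with $k_2=\pm m$ as $H^e\oplus H^o$, according to whether $k_1$ is even or odd. On this space $S$ is bounded, skew-adjoint and injective, and it maps each summand into the other. The operator $J$ is positive definite on $H^o$ and has two negative directions in $H^e$.

Let $T=SJ^{1/2}:H^o\to H^e$ and $B=T^*JT$. The adjoint $T^*=-J^{1/2}S$ is injective, so $T$ has dense range. Hence $\langle Bv,v\rangle=G(Tv)$ is negative definite on some plane. Also $B$ is self-adjoint and differs from a nonnegative operator by one of rank at most two. Therefore $B$ has two orthonormal eigenvectors with negative eigenvalues.

For each of them, with $Bv=-\la^2v$ and $\la>0$, put $f=J^{-1/2}v$ and $g=\la^{-1}Tv$. Then
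\[
Lf=\la g,\qquad Lg=-\la^{-1}J^{-1/2}Bv=\la f .
\]
Collecting these over all $m$ gives $n$ pairs. For equal $m$ we have $\langle Jg_i,g_j\rangle=(\la_i\la_j)^{-1}\langle Bv_i,v_j\rangle=-\delta_{ij}$, and for different $m$ the product is zero.

The function $\phi=f\pm g$ satisfies
\[
(\pm\la+\sin x_1\,\pa_2)\phi=-\sin x_1\,\pa_2\Delta^{-1}\phi .
\]
On the mode $k_2$, the operator on the left multiplies by $\pm\la+i\al k_2\sin x_1$, which is smooth and nowhere zero. By bootstrapping, $f$ and $g$ are smooth.

To prove \eqref{coer}, let $b_j=\langle w,Jg_j\rangle$ and $w'=w+\sum b_jg_j$. Then $\langle w',Jg_j\rangle=0$ for all $j$. Since $G$ has only $n$ negative directions,
\[
G(w)+\sum b_j^2=G(w')\ge0 .
\]
The map $Rw=w+2\sum b_jg_j$ satisfies $R^2=I$, so $JR$ has a bounded inverse on $N^\perp$. It is self-adjoint, and $\langle JRw,w\rangle=G(w)+2\sum b_j^2\ge0$. A nonnegative self-adjoint operator with bounded inverse is positive definite.
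\end{proof}

\subsection{The Nonlinear Equation}

When $G\le0$, inequality \eqref{coer} lets finitely many smooth observables control the whole distance from $N$. This avoids any loss of derivatives.

\begin{theorem}[Trapping Theorem]\label{trap}
There are $\delta,\mu>0$, depending only on $\al$, with the following property. Let $\Om$ be a bounded solution of \eqref{E2} with $G(\Om)\le0$ and $\dist_{L^2}(\Om(t),\K)\le\delta$ for all large $t$. Then for some $\kappa_\infty\in N$,
\[
\|\Om(t)-\kappa_\infty\|=O(e^{-2\mu|t|})\quad\text{as }t\to+\infty .
\]
The same statement holds for $t\to-\infty$.
\end{theorem}

\begin{proof}
By the symmetry $\Om(t)\mapsto-\Om(-t)$, it suffices to treat $t\to+\infty$. Write $\Om=\kappa+w$ with $\kappa\in N$ and $w\in N^\perp$. Then $G(w)=G(\Om)\le0$ and $\Psi=-\kappa+\Delta^{-1}w$. For smooth $\phi$, the weak form of \eqref{E2} gives
\begin{equation}\label{weak}
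\frac d{dt}\langle\Om,\phi\rangle=\langle\Om,\{\Psi,\phi\}\rangle
=-\langle Jw,\{\kappa,\phi\}\rangle+\langle w,\{\Delta^{-1}w,\phi\}\rangle .
\end{equation}
The last term is at most $C\|\nabla\phi\|_\infty\|w\|^2$ in absolute value. Taking $\phi\in N$, we see that $\kappa$ is $C^1$ in $t$ and
\begin{equation}\label{kap}
\|\dot\kappa\|\le C\|w\| .
\end{equation}
If $n=0$, then $w=0$ by \eqref{coer} and the solution is steady. So let $n>0$.

For large $t$, write the projection of $\Om$ on the span of $\cos x_1,\sin x_1$ as $r(t)K_{\theta(t)}$, with $r=1+O(\delta)$. Since $N$ has finite dimension,
\[
\|w\|\le\delta,\qquad \|\kappa-K_{\theta(t)}\|_{C^1}\le C\delta,\qquad |\dot\theta|\le C\|w\| .
\]
Let a superscript $\theta$ denote translation by $\theta(t)$ in $x_1$. Define
\[
b_j=\langle\Om,Jg_j^\theta\rangle,\qquad c_j=\langle\Om,Jf_j^\theta\rangle,\qquad E=\sum_j(b_j^2+c_j^2).
\]
The test functions and their $x_1$-derivatives are orthogonal to $N$. By \eqref{coer} and translation invariance,
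\[
C^{-1}\|w\|^2\le E\le C\|w\|^2 .
\]
The terms of $\dot b_j$ and $\dot c_j$ that contain $\dot\theta$ are $O(\|w\|^2)$. Also $\{K_\theta,Jg_j^\theta\}=\la_jf_j^\theta$ and $\{K_\theta,Jf_j^\theta\}=\la_jg_j^\theta$. So \eqref{weak} gives
\[
\dot b_j=-\la_jc_j+O(\delta\|w\|),\qquad \dot c_j=-\la_jb_j+O(\delta\|w\|).
\]

Let $\la=\min\la_j$ and $V=-\sum b_jc_j$. If $\delta$ is small,
\[
\dot V=\sum_j\la_j(b_j^2+c_j^2)+O(\delta E)\ge\tfrac\la2E\ge\la|V| .
\]
If $V$ were positive at some large time, it would grow exponentially, whereas it is bounded. Hence $V\le0$, and the same inequality gives $|V(t)|=O(e^{-\la t})$. It follows that
\[
\int_t^\infty E\,d\tau\le\tfrac2\la|V(t)|=O(e^{-\la t}).
\]
Since $|\dot E|\le CE$ and $\liminf E=0$, we get $E(t)=O(e^{-\la t})$. Thus $\|w\|=O(e^{-\la t/2})$. By \eqref{kap}, $\kappa$ converges at the same rate. Take $\mu=\la/4$.
\end{proof}

\section{The Heteroclinics Conjecture for 2D Euler Equation Is False}

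Let $\tau(x)=(x_1,x_2+\pi/\al)$. The subspace $\Sigma$ of \cite{LL06} consists of the functions whose Fourier coefficients vanish for even $k_2$. Equivalently,
\[
\Sigma=\{\sigma:\ \sigma\circ\tau=-\sigma\}.
\]
We first record what flux alone gives.

\begin{proposition}\label{sup}
Let $\Om$ be a bounded solution of \eqref{E2}. Let $f,g$ be continuous periodic functions of $x_1$, and let $\sigma\in\Sigma$. For all $s$ and $t$,
\begin{align}
\|\Om(s)-f\|_\infty+\|\Om(t)-g\|_\infty&\ge\|f-g\|_\infty,\label{fg}\\
\|\Om(s)-K_0\|_\infty+\|\Om(t)-\sigma\|_\infty&\ge1.\label{sig}
\end{align}
\end{proposition}

\begin{proof}
Let $\Phi=\Phi_{s,t}$. Since $\Om(t)\circ\Phi=\Om(s)$, the left side of \eqref{fg} bounds $|f-g\circ\Phi|$ almost everywhere, hence everywhere by continuity. Each circle $\{x_1=c\}$ is a barrier. By Lemmas \ref{level} and \ref{meet}, $\Phi$ maps some point of this circle to a point of the same circle. There $f-g\circ\Phi=f(c)-g(c)$. This proves \eqref{fg}.

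Next let $k=K_0\circ\Phi^{-1}$. The left side of \eqref{sig} is at least $\|k-\sigma\|_\infty$, which is at least $\frac12\|k+k\circ\tau\|_\infty$. Apply Lemma \ref{meet} to $\Theta=\Phi^{-1}\tau\Phi$ and the circle $\{x_1=0\}$. We obtain a point $a$ with $K_0(a)=K_0(\Theta a)=1$. The continuous function $k+k\circ\tau$ equals $2$ at $\Phi(a)$.
\end{proof}

\begin{remark}
Inequality \eqref{fg} already excludes heteroclinic orbits in $H^\ell$, $\ell>1$, and even approximate ones. For continuous even vorticity there is a still simpler reason: the origin is a stagnation point, so $\Om(t,0)$ is constant. No such kinematic argument works in $L^2$. Indeed, let $\phi(x_2)$ be smooth, of mean zero, and equal to $\pi$ outside a short interval. The time one map of the velocity $(\phi(x_2),0)$ carries $K_0$ to a function that is $L^2$-close to $-K_0$.
\end{remark}

\begin{theorem}[2D Nonexistence Theorem]\label{T2}
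For every $\al>0$ there are $\delta,\mu>0$ with the following property. Let $\Om$ be a solution of \eqref{E2} of finite enstrophy such that $\Om(t)\to\cos x_1$ in measure as $t\to-\infty$. Then:
\begin{enumerate}
\item $\|\Om(t)-\cos x_1\|_\infty=O(e^{\mu t})$ as $t\to-\infty$.
\item For every $t$,
\[
\|\Om(t)+\cos x_1\|_\infty=2,\qquad \dist_{L^\infty}(\Om(t),\Sigma)=1 .
\]
\item If $\dist_{L^2}(\Om(t),\K)\le\delta$ for all large $t$, then $\Om(t)\to\cos x_1$ in $L^\infty$ as $t\to+\infty$.
\end{enumerate}
In particular, as $t\to+\infty$, $\Om(t)$ does not converge in distributions to $-\cos x_1$, nor to any $K_\theta\ne K_0$.
\end{theorem}

\begin{proof}
The distribution function of $\Om(t)$ is constant in time, so it is that of $K_0$. Hence $|\Om|\le1$, the convergence holds in $L^2$, and $G(\Om)=G(K_0)=0$. By Theorem \ref{trap}, $\|\Om(t)-K_0\|=O(e^{2\mu t})$ as $t\to-\infty$.

(1) We have $u_1=-\pa_2\Delta^{-1}(\Om-K_0)$. Elliptic regularity and the embedding $W^{1,4}\subset L^\infty$ give
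\[
\|u_1(t)\|_\infty\le C\|\Om(t)-K_0\|_{L^4}\le C\|\Om(t)-K_0\|^{1/2}=O(e^{\mu t}).
\]
For $s<t$,
\[
\|\Om(t)-K_0\circ\Phi_{t,s}\|=\|\Om(s)-K_0\|,\qquad
\|K_0\circ\Phi_{t,s}-K_0\|_\infty\le\int_s^t\|u_1\|_\infty\,dt' .
\]
Letting $s\to-\infty$ yields $\|\Om(t)-K_0\|_\infty\le\int_{-\infty}^t\|u_1\|_\infty\,dt'=O(e^{\mu t})$.

(2) Let $s\to-\infty$ in \eqref{fg}, with $f=-g=K_0$, and in \eqref{sig}. This gives both lower bounds. The upper bounds hold because $|\Om|\le1$ and $0\in\Sigma$.

(3) By Theorem \ref{trap}, $\Om(t)$ converges exponentially in $L^2$ to
\[
\kappa_\infty=A\cos(x_1-\theta)+B\cos(x_2-\theta'),\qquad A,B\ge0,
\]
where $B=0$ unless $1/\al$ is an integer. For small $\delta$ we have $A>0$. The limit has the distribution function of $K_0$. Comparing $L^\infty$ and $L^2$ norms gives $A+B=A^2+B^2=1$, so $\kappa_\infty=K_\theta$. The argument for (1), run forward in time, shows that $\|\Om(t)-K_\theta\|_\infty\to0$. Now let $s\to-\infty$ and $t\to+\infty$ in \eqref{fg}, with $f=K_0$ and $g=K_\theta$. We get $K_\theta=K_0$.

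Finally, suppose $\Om(t)\to K_\theta$ in distributions as $t\to+\infty$. Since $\|\Om(t)\|=\|K_\theta\|$, the convergence is strong in $L^2$, and (3) applies.
\end{proof}

By time reversal, the roles of the two ends can be exchanged.

\section{The Heteroclinics Conjecture for 3D Euler Equations Is False}

Fix $\al,\beta>0$. On the torus with periods $(2\pi/\al,2\pi/\beta,2\pi)$, the equations are
\begin{equation}\label{E3}
\pa_t\Om+(u\cdot\nabla)\Om-(\Om\cdot\nabla)u=0,\qquad \Om=\curl u,\qquad \nabla\cdot u=0 .
\end{equation}
The shear fixed point is
\[
U=(\sin x_3,\cos x_3,0)=\curl U .
\]
We consider mean zero solutions $u\in C(I;C^2)$ on an interval $I$. This class contains those with $\Om\in C(I;H^\ell)$, $\ell\ge3$.

Put $\Lambda=2\pi/\beta$. An \emph{$e_2$-line} of a periodic vector field is an integral curve $\gamma$ in $\R^3$ such that
\[
\gamma(\sigma+T)=\gamma(\sigma)+\Lambda e_2
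\]
for some period $T>0$. It projects to a closed curve in $Z$ and in $\T^3$. The $e_2$-lines of $U$ fill the torus $x_3=0$, and those of $-U$ fill the torus $x_3=\pi$. A small perturbation usually breaks such a torus into isolated closed lines. The next statement, proved in Appendix A, gives a condition under which a barrier survives.

\begin{proposition}\label{bar}
There are $\e_0,C_0>0$, depending only on $\al$ and $\beta$, with the following property. Let $v$ be a $C^2$ vector field on $\T^3$ with
\[
\e:=\|v-U\|_\infty+\|\curl v-U\|_\infty\le\e_0 .
\]
Suppose that $\oint v\cdot dx$ has the same value on all $e_2$-lines of $\curl v$. Then the slab $\{|x_3|\le C_0\e\}\subset Z$ contains a barrier made of $e_2$-lines of $\curl v$.
\end{proposition}

\begin{theorem}[3D Nonexistence Theorem]\label{T3}
Let $u\in C(I;C^2)$ be a mean zero solution of \eqref{E3} with $\inf_{t\in I}\|\Om(t)-U\|_\infty=0$. Then for every $t\in I$, the field $\Om(t)$ has an $e_2$-line of period $\Lambda$ that meets $\{x_3=0\}$, and
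\begin{equation}\label{gap}
\|\Om(t)+U\|_\infty\ge\min\{1,\beta/2\}.
\end{equation}
No translate of $U$ other than $U$ lies in the $L^\infty$ closure of $\{\Om(t):t\in I\}$. In particular, no orbit connects $U$ and $-U$.
\end{theorem}

\begin{proof}
Choose $t_k$ with $\Om(t_k)\to U$ uniformly. The Biot--Savart kernel is integrable, so $u(t_k)\to U$ uniformly as well.

\emph{Step 1: every $e_2$-line has period and circulation $\Lambda$.}
Let $\gamma$ be an $e_2$-line of $\Om(t)$, of period $T$. Lifted to $\R^3$, the Lagrange flow commutes with the lattice translations, and Cauchy's formula reads
\[
\Om(t_k)\circ\Phi_{t,t_k}=D\Phi_{t,t_k}\,\Om(t).
\]
So $\gamma_k=\Phi_{t,t_k}\circ\gamma$ is an $e_2$-line of $\Om(t_k)$ with the same period $T$. After lattice translations, a subsequence of $\gamma_k$ converges on $[0,T]$ to an integral curve of $U$. Such a curve is a straight line of unit speed. Its displacement is $\Lambda e_2$, so $T=\Lambda$. By Kelvin's theorem, for every $k$,
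\[
\oint_\gamma u(t)\cdot dx=\int_0^\Lambda(u\cdot\Om)(t_k,\gamma_k(\sigma))\,d\sigma .
\]
The right side tends to $\Lambda$, because $U\cdot U=1$.

\emph{Step 2: one of them meets $\{x_3=0\}$.}
Step 1 holds at every time. So Proposition \ref{bar} applies to $v=u(t_k)$ for large $k$. It gives a barrier $F_k\subset\{|x_3|\le r_k\}$ made of $e_2$-lines, with $r_k\to0$. Fix $t$. By Lemmas \ref{level} and \ref{meet}, $\Phi_{t_k,t}F_k$ contains a point with $|x_3|\le r_k$. This point lies on an $e_2$-line of $\Om(t)$, so the time $\Lambda$ flow of $\Om(t)$ moves it by $\Lambda e_2$. A limit of these points lies on $\{x_3=0\}$ and has the same property.

\emph{Step 3: the distance bound.}
Let $\gamma$ be the line found in Step 2, and suppose that $\eta=\|\Om(t)+U\|_\infty<\beta/2$. The component $\gamma_3$ is $\Lambda$-periodic, has a zero, and satisfies $|\dot\gamma_3|\le\eta$. Hence $|\gamma_3|\le\eta\Lambda/2<\pi/2$, and
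\[
\dot\gamma_2\le-\cos\gamma_3+\eta<\eta .
\]
The mean of $\dot\gamma_2$ is $1$, so $\eta>1$. This proves \eqref{gap}.

Finally, suppose $\Om(t_k')\to U(\cdot-\theta e_3)$ uniformly. A subsequence of the lines of Step 2 converges to an $e_2$-line of the limit field through $\{x_3=0\}$. This forces $\cos\theta=1$.
\end{proof}

\section{The Heteroclinics Conjecture for the Line Model Is True}

Let $A_k=\al[(k^2+\al^2)^{-1}-1]$. For real $\omega\in\ell^2(\mathbb Z)$ put
\[
(M\omega)_k=A_{k-1}\omega_{k-1}-A_{k+1}\omega_{k+1}.
\]
Then $\langle M\omega,\omega\rangle=\sum_k(A_{k-1}-A_k)\omega_{k-1}\omega_k$. So the inviscid line model of \cite{LL06} reads
\begin{equation}\label{LM}
\dot\omega=\omega_*M\omega,\qquad \dot\omega_*=-\langle M\omega,\omega\rangle .
\end{equation}
The fixed points $(\omega_*,\omega)=(\pm1,0)$ represent $\pm2\cos x_1$. Li \cite{Li00} found connections given by $\tanh$ and $\operatorname{sech}$ in a truncation with a few modes. The same ansatz works for the whole line.

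\begin{proposition}\label{TL}
For $0<\al<1$ there are $\la>0$ and a real unit vector $v$ with $Mv=\la v$. The functions
\[
\omega_*=-\tanh\la t,\qquad \omega=v\operatorname{sech}\la t
\]
form a heteroclinic orbit of \eqref{LM} from $(1,0)$ to $(-1,0)$.
\end{proposition}

\begin{proof}
On the Fourier coefficients with $k_2=1$, the operator $L$ acts as $M/2$. The function $f+g$ built in Lemma \ref{lin} for $m=1$ therefore gives an eigenvector of $M$ with a positive eigenvalue. Since $M$ is real, it can be taken real. For $\omega=a(t)v$, the system becomes $\dot a=\la\omega_*a$, $\dot\omega_*=-\la a^2$, which the stated functions solve.
\end{proof}

There is no conflict with Theorem \ref{T2}. The truncation keeps energy and enstrophy, but its vorticity is no longer transported by a flow.

\section{Conclusion and Discussion}

The heteroclinic orbits conjectured in \cite{LL06} do not exist, in 2D or in 3D. For $\al<1$ the fixed point $\cos x_1$ has an unstable eigenvalue, so the general conjecture of \cite{Li08} fails too. The connections seen in Galerkin truncations are features of the truncations, and a Melnikov theory for the full Navier--Stokes equations needs a different unperturbed orbit.

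Some questions are not settled here. Theorem \ref{T2} allows a homoclinic orbit, and we do not know whether one exists. It does not cover solutions that converge only weakly at both ends, with excess enstrophy in small scales. We also make no claim about the two lines model or the viscous spectra studied in \cite{LL06}.

\section{Appendix A: Closed Vortex Lines of Equal Circulation Form a Barrier}

Here we prove Proposition \ref{bar}. Write $(y,s,z)=(x_1,x_2,x_3)$. We will treat $s$ as time.

\emph{Step 1: reduction to a Hamiltonian system.}
Let $a=v\cdot dx$ and $\rho=a-\sin z\,dy-\cos z\,ds$. Both $\rho$ and $d\rho$ are $O(\e)$ in $L^\infty$. On $Z$ put
\[
\psi=\int_0^z\rho(\pa_z)\,dz',\qquad \hat\rho=\rho-d\psi .
\]
The form $\hat\rho$ is $C^1$ and has no $dz$ component. Its two coefficients agree with those of $\rho$ at $z=0$, and their $z$-derivatives are coefficients of $d\rho$. Hence $\hat\rho=O(\e)$ for $|z|\le1$.

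Fix smooth odd functions $p$ and $\nu$, with $p'>0$ and with $\nu>0$ for $z>0$, such that
\[
(p,\nu)=(\sin z,\tan z)\ \text{ for }|z|\le1,\qquad p=\nu=z\ \text{ for }|z|\ge2 .
\]
Let $q=1-\int_0^z\nu p'$, so that $q=\cos z$ for $|z|\le1$. Fix a smooth cutoff $\chi(z)$, supported in $|z|<1$ and equal to $1$ for $|z|\le1/2$. Define
\[
\tilde a=p\,dy+q\,ds+\chi\hat\rho=:P\,dy+Q\,ds .
\]
For $|z|\le1/2$ we have $\tilde a=a-d\psi$. The form
\[
d\tilde a=p'\,dz\wedge dy+q'\,dz\wedge ds+\chi\,d\rho+d\chi\wedge\hat\rho
\]
is $C^1$, and its last two terms are $O(\e)$. For small $\e$, $P_z$ is thus bounded below by a positive constant. The curves tangent to the kernel of $d\tilde a$ are the solutions of
\begin{equation}\label{ode}
\frac{dy}{ds}=-\frac{Q_z}{P_z}=\nu(z)+O(\e),\qquad
\frac{dz}{ds}=\frac{Q_y-P_s}{P_z}=O(\e).
\end{equation}
The right sides are quotients of coefficients of $d\tilde a$, so they are $C^1$. The $O(\e)$ terms vanish for $|z|\ge1$.

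Call a solution \emph{closed} if $(y,z)\in\R^2$ has the same value at $s=0$ and $s=\Lambda$. On a closed solution $dy/ds$ vanishes somewhere. Since $|\nu(z)|\ge c|z|$ for some $c>0$, \eqref{ode} gives $|z|\le C_0\e$ along the whole solution. For small $\e$, in this slab $d\tilde a=da$ and the $s$-component of $\curl v$ is positive. So each closed solution is a reparametrized $e_2$-line, and $\oint\tilde a=\oint a$ on it.

Let $F\subset Z$ be the union of the closed solutions. It is compact. It remains to show that it is a barrier.

\emph{Step 2: the discrete action.}
On each section $s=\text{const}$, the pair $(y,P)$ is a global $C^1$ coordinate system, and $P=z$ for $|z|\ge2$. Let $n$ be a large integer. For $0\le j<n$, let
\[
\varphi_j:(y,P)\mapsto(y',P')
\]
be the flow of \eqref{ode} from $s=j\Lambda/n$ to $s=(j+1)\Lambda/n$. For $|P|\ge2$ it is the shear $(y+\Lambda P/n,P)$. By uniform continuity, $\|D\varphi_j-I\|\le1/2$ everywhere if $n$ is large. Then $(y',P)$ are also global $C^1$ coordinates on $\R^2$.

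Let $I_j$ be the integral of $\tilde a$ along the arc from $(y,P)$ to $(y',P')$. The form $d\tilde a$ vanishes on any surface swept out by such arcs. So Stokes' theorem gives $dI_j=P'dy'-P\,dy$. Put
\[
W_j(y',P)=I_j-P(y'-y).
\]
Then
\begin{equation}\label{gen}
dW_j=(P'-P)\,dy'+(y-y')\,dP .
\end{equation}
Thus $W_j$ is $C^2$. It is periodic in $y'$, and $W_j+\Lambda P^2/(2n)$ is constant on each of the sets $P\ge2$ and $P\le-2$.

With $y_n=y_0$ and $P_n=P_0$, define
\[
\A=\sum_{j=0}^{n-1}\big[P_j(y_{j+1}-y_j)+W_j(y_{j+1},P_j)\big].
\]
By \eqref{gen}, the equations $\pa\A/\pa P_j=\pa\A/\pa y_{j+1}=0$ say exactly that $\varphi_j(y_j,P_j)=(y_{j+1},P_{j+1})$. So the critical points of $\A$ correspond to the closed solutions, and the critical values are $\sum I_j=\oint a$. By hypothesis, $\A$ has at most one critical value.

Put $\eta_j=y_j-y_0$, so that $\eta_0=\eta_n=0$. Then $\A$ is a function of $y_0\in\T=\R/(2\pi/\al)\mathbb Z$ and of
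\[
\xi=(\eta_1,\dots,\eta_{n-1},P_0,\dots,P_{n-1}).
\]
Up to a bounded function with bounded gradient, it equals the quadratic form
\[
\Q(\xi)=\sum_jP_j(\eta_{j+1}-\eta_j)-\frac\Lambda{2n}\sum_jP_j^2 .
\]
This form is nondegenerate. Indeed, if $\nabla\Q=0$, then all $P_j$ are equal and $\eta_{j+1}-\eta_j=\Lambda P_j/n$. Summing over $j$ gives $P_j=0$, and then $\xi=0$.

By Lemma \ref{LS} below, every open neighborhood of the critical set of $\A$ contains a loop with $\oint dy_0\ne0$.

\emph{Step 3: separation.}
Suppose $F$ is not a barrier. Then a path in $Z\setminus F$ joins $z=-3$ to $z=3$. Lift the coordinate $s$ along the path to $\R$, and slide each point along its solution of \eqref{ode} to the section $s=0$. The set $F$ is invariant, and $z$ is constant on solutions with $|z|\ge1$. So we obtain a path in the cylinder $\{s=0\}$ that joins $z=-3$ to $z=3$ and misses $F$.

Extend it by two vertical rays to a proper path $\Pi$ between the ends of this cylinder. A loop that misses $\Pi$ has intersection number zero with it, so $\oint dy=0$ on that loop. The set $\{(y_0,P_0)\notin\Pi\}$ is therefore an open neighborhood of the critical set of $\A$ in which every loop has $\oint dy_0=0$. This contradicts Step 2. \qed

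\section{Appendix B: A Lusternik--Schnirelmann Lemma}

The following lemma is known, see \cite{CZ83,Vit92}. We include the standard proof.

\begin{lemma}\label{LS}
Let $\A(y,\xi)=\Q(\xi)+R(y,\xi)$ be $C^2$ on $\T\times\R^m$. Assume that $\Q$ is a nondegenerate quadratic form and that $R$ and $\nabla R$ are bounded. If $\A$ has at most one critical value, then every open neighborhood $\mathcal U$ of its critical set contains a loop with $\oint dy\ne0$.
\end{lemma}

\begin{proof}
Since $|\nabla\A|\to\infty$ as $|\xi|\to\infty$, the Palais--Smale condition holds. Write $\A^b=\{\A<b\}$, and let $c$ be the critical value, or any number if there is none.

The sublevel sets of $\A$ and $\Q$ interlace, because $R$ is bounded. So for large $b$, the pair $(\A^b,\A^{-b})$ has the real cohomology of $\T\times(D^k,\pa D^k)$ as a module over $H^*(\T)$. Here $k$ is the index of $\Q$. Hence there is a class $\zeta\in H^k(\A^b,\A^{-b})$ with $\zeta\smile[dy]\ne0$.

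Suppose $[dy]$ vanishes on $\mathcal U$. We may assume $\mathcal U\subset\A^b$. By the deformation lemma \cite[Chapter II, Section 3]{Str08}, for small $\e>0$ the set $\A^b$ can be deformed into $\A^{c-\e}\cup\mathcal U$ without increasing $\A$. Therefore the natural map
\[
H^*(\A^b,\A^{c-\e}\cup\mathcal U)\to H^*(\A^b,\A^{-b})
\]
is zero. There are no critical values below $c$, so $\zeta$ comes from $H^k(\A^b,\A^{c-\e})$. The class $[dy]$ comes from $H^1(\A^b,\mathcal U)$. Their product thus lies in the image of the zero map, which is a contradiction.
\end{proof}

\end{document}
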